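\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\overline{F}}
\newcommand{\Leb}{\operatorname{Leb}}

\begin{document}

\title{Limit Laws for the Records of Many Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limit law of the number of records set in $n$ steps by the maximum of $N$ independent symmetric random walks. For steps of tail index $\alpha<2$ the limit is a Maxwell law, whatever the relative growth of $n$ and $N$. This solves a problem of Wergen, Majumdar and Schehr. The proof couples the records with a process whose law is the solution of a discrete perpetuity. We also prove the Gumbel law predicted by these authors for lighter tails. For tail index $\alpha>2$ both laws occur: we give a necessary and sufficient condition for each, and find a third limit law at the boundary of the Maxwell regime.
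\end{abstract}
\keywords{records; random walks; L\'evy flights; perpetuities; Poisson--Dirichlet distribution; coupling}
\maketitle

\section{Introduction}

This paper identifies the limit law of the number of records set by the maximum of many independent random walks. For L\'evy flights, Wergen, Majumdar and Schehr~\cite{WMS} observed a universal limit numerically and posed its computation as an open problem, which is restated in the surveys~\cite{GMS,SM}. The answer is Theorem~\ref{thm:Maxwell} below. It is obtained from a discrete perpetuity and a coupling (see Sections~\ref{sec:perp} and~\ref{sec:coupling}).

Throughout, $X$ is a symmetric random variable without atoms and $\F(x)=\P(X>x)$. Let $S^1,\dots,S^N$ be independent random walks started at zero, whose steps $X^i_k$ are distributed as $X$. Put
\[
M^i_k=\max_{0\le j\le k}S^i_j,\qquad H_k=\max_{1\le i\le N}M^i_k .
\]
A time $k\ge1$ is a \emph{record} if $H_k>H_{k-1}$, and $R_n$ is the number of records in $\{1,\dots,n\}$. The dependence on $N$ is suppressed. The \emph{age} of one of these records is its distance to the next one, or to $n+1$ if it is the last. Let $K_n$ and $Z$ have the laws
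\begin{align}
\P(K_n=k)&=\frac{k(k+1)}{2n-k}\binom{2n-k}{n}2^{k-2n},\qquad 1\le k\le n,\label{eq:K}\\
\P(Z\in dx)&=\frac{x^2}{2\sqrt\pi}\,e^{-x^2/4}\,dx,\qquad x>0.\label{eq:Z}
\end{align}
Thus $Z$ has a Maxwell law: $Z/\sqrt2$ is distributed as the norm of a standard Gaussian vector in $\mathbb{R}^3$. We write $\Rightarrow$ for convergence in law and $d_{TV}$ for the total variation distance between laws.

\begin{thm}\label{thm:Maxwell}
Let $\F$ be regularly varying with index $-\alpha$, where $0<\alpha<2$. Then
\[
\lim_{N\to\infty}\ \sup_{n\ge1}\ d_{TV}(R_n,K_n)=0 .
\]
If $n,N\to\infty$ in any manner, then $R_n/\sqrt n\Rightarrow Z$, and the ages, ranked in decreasing order and divided by $n$, converge in law to the Poisson--Dirichlet distribution $PD(1/2,1)$.
\end{thm}

The distribution function denoted by $F_2$ in~\cite{WMS} is therefore
\[
F_2(x)=\operatorname{erf}(x/2)-\frac{x}{\sqrt\pi}\,e^{-x^2/4},\qquad x\ge0.
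\]
Its mean is $4/\sqrt\pi$, the constant found in~\cite{WMS} for the growth of $\E R_n$. For a single walk the records form a renewal process. For $N\ge2$ this structure is lost, since the future after a record depends on the positions of all the other walks.

\subsection{Steps of finite variance}

When $X$ has finite variance, Gumbel fluctuations of $R_n$ are predicted in~\cite{WMS}. We prove this prediction under a moment condition tied to the number of walks. Since $R_n$ is invariant under scaling of $X$, we may take $\E X^2=1$. Define
\begin{equation}\label{eq:G}
G_n=\sqrt{\frac{\log N}{n}}\,R_n-2\log N+\frac12\log(\pi\log N).
\end{equation}

\begin{thm}\label{thm:Gumbel}
Let $\E X^2=1$ and $\E|X|^p<\infty$ for some $p>2$. If $N\to\infty$ and $N\le n^\beta$ for some $0<\beta<p/2-1$, then
\begin{equation}\label{eq:Gumbel}
\P(G_n\le t)\to\exp(-e^{-t}),\qquad t\in\mathbb{R}.
\end{equation}
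\end{thm}

Some restriction on $N$ is necessary, because sufficiently many walks of finite variance can behave like L\'evy flights. To locate the transition, put
\[
g_t=\sqrt{2t\log N},\qquad \lambda(t)=Nt\,\F(g_t),\qquad t>0 .
\]
Here $g_t$ is the approximate height reached by $N$ Gaussian walks at time $t$, and $\lambda(t)$ is the mean number of single steps up to that time which exceed this height. For $\alpha>2$ and $\ell\ge0$, take a Poisson point process on $(0,1]\times(0,\infty)$ with intensity $\ell\alpha x^{-\alpha-1}\,ds\,dx$. Let $J(t)$ be the largest $x$ among its points $(s,x)$ with $s\le t$, or zero if there are none, and define
\[
Y_\ell=\Leb\{v\in[0,1]:J(v^2)<v\}.
\]

\begin{thm}\label{thm:phases}
Let $\F$ be regularly varying with index $-\alpha$, where $\alpha>2$. Let $\E X^2=1$ and $n,N\to\infty$.
\begin{enumerate}
\item[(a)] $R_n/\sqrt n\Rightarrow Z$ if and only if $\lambda(n)\to\infty$. In that case $d_{TV}(R_n,K_n)\to0$ and the ages converge as in Theorem~\ref{thm:Maxwell}.
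\item[(b)] If $\lambda(n)\to\ell\in[0,\infty)$, then $R_n/(2\sqrt{n\log N})\Rightarrow Y_\ell$.
\item[(c)] The Gumbel limit~\eqref{eq:Gumbel} holds if and only if $\lambda(n/\log^2N)\to0$.
\end{enumerate}
\end{thm}

For example, let $\F(x)\sim cx^{-\alpha}$ with $\alpha>2$. Then the Maxwell law holds exactly when $N\gg n^{\alpha/2-1}(\log n)^{\alpha/2}$, and~\eqref{eq:Gumbel} holds exactly when $N\ll n^{\alpha/2-1}(\log n)^{2-\alpha/2}$. In particular, the exponent $p/2-1$ in Theorem~\ref{thm:Gumbel} cannot be increased. We do not treat the borderline index $\alpha=2$, or light-tailed steps with $N$ growing faster than every power of $n$.

\subsection{Related literature}

Majumdar and Ziff~\cite{MZ} used the theorem of Sparre Andersen to compute the record statistics of one walk. In that case the law of $R_n$ does not depend on $X$, and $R_n/\sqrt n$ has a half-normal limit.

The closest work is~\cite{WMS}, which introduced the present model. There the asymptotics of $\E R_n$ are derived from the Pollaczek--Spitzer formula, letting first $n$ and then $N$ tend to infinity. For $\alpha<2$ the law of $R_n$ is studied by simulation. For finite variance, an analogy with lattice walks, whose number of records equals their height, leads to the Gumbel prediction. (That prediction is displayed without the last term of~\eqref{eq:G}, which is implicit in the accompanying formula for fixed $N$.) Proposition~\ref{prop:count} below supplies a rigorous form of this analogy.

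Mikosch and Yslas~\cite{MY} prove Gumbel and Fr\'echet limits for $\max_iS^i_n$ as $n,N\to\infty$ by means of precise large deviations. Our Lemma~\ref{lem:height} is a variant of their Gumbel limit for running maxima. Counting records requires, in addition, control of the changes of leader. For two walks, logarithmic growth of the number of such changes was found in~\cite{BKR}.

The solution of our perpetuity is a discrete counterpart of the theorem of Pitman and Yor~\cite{PY} that fragmenting $PD(0,\theta)$ by $PD(\alpha,0)$ produces $PD(\alpha,\theta)$; see also~\cite{GP}. The device of removing one piece of a uniform stick-breaking process to obtain a perpetuity was applied to the supremum of a stable process in~\cite{GMU}.

Section~\ref{sec:perp} defines the auxiliary record process and computes its law. Section~\ref{sec:coupling} compares it with the true records and proves Theorem~\ref{thm:Maxwell}. Theorems~\ref{thm:Gumbel} and~\ref{thm:phases} are proved in Section~\ref{sec:finite}. Appendix~\ref{app} states the classical results that we use.

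\section{A Discrete Perpetuity}\label{sec:perp}

We write $S$ and $M$ for a generic walk and its running maximum. A time $k\ge1$ is a \emph{ladder epoch} of $S$ if $S_k>M_{k-1}$, and $L_k$ is the number of ladder epochs up to time $k$. Let $\tau$ be the first ladder epoch, $f_j=\P(\tau=j)$ and $u_j=\P(\tau>j)$. These numbers do not depend on $X$, see~\eqref{eq:SA}. Let $\mathcal{F}_k$ be the $\sigma$-algebra generated by all the steps up to time $k$.

With heavy tails, the leader should be the walk that has made the largest step so far. We adjust this rule slightly so as to obtain exact independence. Let $N\ge2$ and $I_0=1$. Given $I_{k-1}$, put
\[
\eta_k=X^{I_{k-1}}_k,\qquad \xi_k=\max_{i\ne I_{k-1}}X^i_k .
\]
Call $k$ a \emph{takeover} if $\xi_k>\xi_j$ for all $1\le j<k$. At a takeover, let $I_k$ be the index of the walk that made the step $\xi_k$. Otherwise put $I_k=I_{k-1}$. Since $I_{k-1}$ is $\mathcal{F}_{k-1}$-measurable, $(\xi_k)$ and $(\eta_k)$ are two independent i.i.d.\ sequences, and $\eta_k$ has the law of $X$.

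Let $T_k$ be the last takeover in $\{1,\dots,k\}$. We call $k$ an \emph{ideal record} if
\[
\eta_{j+1}+\dots+\eta_k>0\qquad\text{for all } T_k\le j<k .
\]
In particular, every takeover is an ideal record. Ages of ideal records are defined as before. From now on $K_n$ denotes the number of ideal records in $\{1,\dots,n\}$, which is justified by the next result.

\begin{prop}\label{prop:ideal}
Let $c_1,c_2,\dots$ be non-negative integers with $\sum_jjc_j=n$ and $\sum_jc_j=k$. The probability that, for every $j$, exactly $c_j$ ideal records in $\{1,\dots,n\}$ have age $j$ equals
\begin{equation}\label{eq:EP}
(k+1)!\prod_{j\ge1}\frac{f_j^{c_j}}{c_j!}.
\end{equation}
The variable $K_n$ has the law~\eqref{eq:K}, and $\E K_n\le4\sqrt n$. As $n\to\infty$, we have $K_n/\sqrt n\Rightarrow Z$, and the ranked ages divided by $n$ converge in law to $PD(1/2,1)$.
\end{prop}

\begin{proof}
The time $T_n$ is the position of the largest of $\xi_1,\dots,\xi_n$. It is uniform on $\{1,\dots,n\}$ and, given $T_n$, the relative order of the earlier $\xi_j$ is uniform. Hence, given $T_n=n+1-m$, the ideal records split into two independent parts. The first is a copy of the ideal records in $\{1,\dots,n-m\}$. The second consists of $T_n$ and the shifted ladder epochs of a walk with $m-1$ steps. In particular, we have the perpetuity
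\begin{equation}\label{eq:perp}
K_n\overset{d}{=}K_{n-U_n}+L_{U_n-1},\qquad K_0=0,
\end{equation}
where $U_n$ is uniform on $\{1,\dots,n\}$ and $U_n$, $K$, $L$ on the right are independent.

To keep track of the ages, introduce indeterminates $w_j$ and put $f(z)=\sum_jf_jw_jz^j$. Let $\varphi_n$ be the expectation of the product of $w_{\text{age}}$ over the ideal records in $\{1,\dots,n\}$, with $\varphi_0=1$. Let $\psi_m$ be the same expectation for the second part above. Then
\[
n\varphi_n=\sum_{m=1}^n\psi_m\varphi_{n-m}.
\]
In the second part, a completed age $j$ has weight $f_j$, and a final age $j$ has weight $u_{j-1}=2jf_j$. Thus $\sum_m\psi_mz^m=2zf'(z)/(1-f(z))$. The formal series $\varphi(z)=\sum_n\varphi_nz^n$ therefore satisfies $\varphi'/\varphi=2f'/(1-f)$, so that
\[
\varphi(z)=(1-f(z))^{-2}=\sum_{k\ge0}(k+1)f(z)^k .
\]
Extracting coefficients gives~\eqref{eq:EP}. It also shows that $\P(K_n=k)$ is $k+1$ times the coefficient of $z^n$ in $(1-\sqrt{1-z})^k$, and Lagrange inversion yields~\eqref{eq:K}. By~\eqref{eq:L}, time $k$ is an ideal record with probability $k^{-1}\sum_{j<k}u_j\le2/\sqrt k$. Hence $\E K_n\le4\sqrt n$.

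If $k/\sqrt n\to x>0$, Stirling's formula gives $\binom{2n-k}{n}2^{k-2n}\sim e^{-x^2/4}/\sqrt{\pi n}$. So $\sqrt n\,\P(K_n=k)$ converges to the density in~\eqref{eq:Z}, and Scheff\'e's lemma gives $K_n/\sqrt n\Rightarrow Z$. Finally, since $f_j=\frac{1}{2\,j!}\prod_{i=1}^{j-1}(i-\frac12)$, formula~\eqref{eq:EP} is the Ewens--Pitman sampling formula with parameters $(1/2,1)$. The ranked block sizes of that partition, divided by $n$, converge in law to $PD(1/2,1)$, see~\cite[Ch.~3]{Pit06}.
\end{proof}

\begin{rem}
The limit of~\eqref{eq:perp} is $Z\overset{d}{=}\sqrt{1-U}\,Z+\sqrt{2U}\,|\mathcal{N}|$, with $U$ uniform on $(0,1)$, $\mathcal{N}$ standard normal and all three variables independent. Iteration gives $Z/\sqrt2\overset{d}{=}\sum_j\sqrt{\ell_j}\,|\mathcal{N}_j|$ for a uniform stick-breaking process $(\ell_j)$. By~\cite{PUB}, this sum is distributed as the total variation of the concave majorant of a Brownian motion $B$ on $[0,1]$, which equals $2\sup_{[0,1]}B-B_1$. Pitman's theorem~\cite{Pit75} then explains the three-dimensional Gaussian vector behind~\eqref{eq:Z}.
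\end{rem}

\section{The Coupling of True and Ideal Records}\label{sec:coupling}

We say that an event holds \emph{with high probability} (w.h.p.) if its probability tends to one. The letter $C$ denotes constants that do not depend on $n$ or $N$. Let $V(y)=\E[X^2;|X|\le y]$, and let $S^{[y]}$ be the walk with the truncated steps $X_k1_{\{|X_k|\le y\}}$.

In this section $N\to\infty$, and $n=n(N)\ge1$ may be bounded. We assume that $\F$ is regularly varying with index $-\alpha$, and that either $\alpha<2$, or else $\alpha>2$, $\E X^2=1$ and $\lambda(n)\to\infty$. Choose $a>0$ with $Nn\F(a)=1$. Then
\begin{equation}\label{eq:a}
\frac{nV(a)\log N}{a^2}\to0 .
\end{equation}
For $\alpha<2$ this follows from Karamata's bound $V(a)\le Ca^2\F(a)$. For $\alpha>2$ it follows from $\lambda(n)=\F(g_n)/\F(a)\to\infty$, which forces $a/g_n\to\infty$.

We first show that no walk can travel far by small steps. The true and ideal records then agree, except during an initial period that contains few records of either kind.

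\begin{lem}\label{lem:small}
Let $m\ge1$ and $x>0$ depend on $N$ in such a way that $m\F(x)\le N^{-3/4}$ and $mV(x)x^{-2}\log N\to0$. Then, for each fixed $\gamma\in(0,1]$,
\[
\P\Big(\max_{k\le m}\big|S^{[\gamma x/4]}_k\big|\ge\gamma x\Big)\le N^{-2+o(1)}.
\]
\end{lem}

\begin{proof}
Apply~\eqref{eq:FN} at the level $\gamma x$, with $y=\gamma x/4$, $\varepsilon=1$ and $\theta=2\log N/(\gamma x)$. The first term in the exponent is $-2\log N$, and the second is $o(\log N)$. Since $\F(x)\le N^{-3/4}$, the number $x$ exceeds a positive power of $N$, so $1/\theta\to\infty$. By Potter's bounds, the third term is at most $C(\log N)^{\alpha+1}m\F(x)N^{1/2}$, which tends to zero. The lower deviation follows by symmetry.
\end{proof}

Put $n_j=\lfloor2^{-j}n\rfloor$ for $j\ge0$.

\begin{lem}\label{lem:late}
For each fixed $r\ge1$, the records and the ideal records in $(n_r,n]$ coincide w.h.p.
\end{lem}

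\begin{proof}
Fix $0<2\gamma<b<1$, and call a step \emph{big} if its modulus exceeds $\gamma a/4$. Consider the following events, all concerning times up to $n$.
\begin{enumerate}
\item[(i)] No walk makes two big steps, and no $\eta_k$ is big.
\item[(ii)] Every walk, with its big steps removed, stays in $[-\gamma a,\gamma a]$.
\item[(iii)] $\max_{k\le n_r+1}\xi_k>2ba$.
\item[(iv)] Any two steps larger than $ba$ differ by more than $2\gamma a$.
\end{enumerate}
Since $n\F(\gamma a/4)=O(1/N)$, event (i) holds w.h.p. So does (ii), by Lemma~\ref{lem:small} and~\eqref{eq:a}. Event (iii) fails with probability at most $\exp(-2^{-r}(2b)^{-\alpha})+o(1)$. Given $X>ba$, the variable $X/(ba)$ converges in law to a Pareto variable $P$. A union bound over pairs of steps shows that (iv) fails with probability at most $b^{-2\alpha}\P(|P-P'|\le2\gamma/b)+o(1)$, where $P'$ is an independent copy of $P$. Both bounds can be made arbitrarily small by choosing first $b$ and then $\gamma$. It is thus enough to prove the coincidence on (i)--(iv).

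Let $k\in(n_r,n]$, and write $T=T_k$, $I=I_k$ and $x=\xi_T$. Then $x>2ba$ by (iii), and $x$ is the largest of all the steps up to time $k$ by (i). By (iv), every other step up to time $k$ is smaller than $x-2\gamma a$. Hence (i) and (ii) give
\[
M^i_k<x-\gamma a\le S^I_T\quad\text{for } i\ne I,\qquad\text{and}\qquad M^I_{T-1}\le\gamma a<S^I_T .
\]
So $k$ is a record if and only if $S^I_k>S^I_j$ for all $T\le j<k$. As $S^I_k-S^I_j=\eta_{j+1}+\dots+\eta_k$ for such $j$, this is the definition of an ideal record.
\end{proof}

\begin{lem}\label{lem:early}
For every $\beta>0$ we have $\lim_{r\to\infty}\limsup_{N\to\infty}\P(R_{n_r}>\beta\sqrt n)=0$.
\end{lem}

\begin{proof}
We bound the number $Q_j$ of records in $(n_{j+1},n_j]$ for $j\ge1$. If $n_{j+1}=0$, then $n_j\le1$ and $Q_j\le\sqrt{n_j}$. If $j>4\log_2N$, we count the ladder epochs of all the walks and use~\eqref{eq:L} to get
\[
\E Q_j\le2N\sqrt{n_j}\le2\cdot2^{j/4}\sqrt{n_j}.
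\]

It remains to consider $j\le4\log_2N$ with $n_{j+1}\ge1$, in which case $n_j\le3n_{j+1}$. For large $N$, define $x_j$ by $Nn_{j+1}\F(x_j)=j$. We check the hypotheses of Lemma~\ref{lem:small} for $(m,x)=(n_j,x_j)$, uniformly in such $j$. The first holds since $n_j\F(x_j)\le3j/N$. For $\alpha<2$, the second follows from $n_jV(x_j)/x_j^2\le Cj/N$. For $\alpha>2$, fix $q\in(2,\alpha)$. Potter's bounds give $(a/x_j)^q\le2\F(x_j)/\F(a)=2jn/n_{j+1}$, so that
\[
\frac{n_j}{x_j^2}\le3(2j)^{2/q}\Big(\frac{n_{j+1}}{n}\Big)^{1-2/q}\frac{n}{a^2}\le\frac{Cn}{a^2},
\]
and~\eqref{eq:a} applies. Lemma~\ref{lem:small} with $\gamma=1$ now yields, uniformly in $j$,
\begin{equation}\label{eq:upper}
\P(M_{n_j}>x_j)\le2n_j\F(x_j/4)+N^{-2+o(1)}\le Cj/N .
\end{equation}

For a bound in the other direction, condition on the moduli of the steps and look at the first one that exceeds $x_j$. With probability at least $1/4$, this step is positive and starts from a non-negative position. Thus
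\[
\P(M_{n_{j+1}}>x_j)\ge\tfrac14\big(1-e^{-2j/N}\big)\ge\frac{j}{4N},\qquad\text{and so}\qquad \P(H_{n_{j+1}}\le x_j)\le e^{-j/4}.
\]

On the event $\{H_{n_{j+1}}>x_j\}$, each record counted by $Q_j$ is a ladder epoch of some walk at a height above $x_j$. The strong Markov property at the first passage over $x_j$, together with~\eqref{eq:L} and~\eqref{eq:upper}, gives
\[
\E[Q_j;H_{n_{j+1}}>x_j]\le N\,\P(M_{n_j}>x_j)\cdot2\sqrt{n_j}\le Cj\sqrt{n_j}.
\]
Combining the three cases by Markov's inequality, we obtain for large $N$
\[
\P(R_{n_r}>\beta\sqrt n)\le\sum_{j\ge r}e^{-j/4}+\frac C\beta\sum_{j\ge r}2^{-j/4},
\]
where $C$ does not depend on $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Maxwell} and of sufficiency in Theorem~\ref{thm:phases}(a)]
Fix $r\ge1$ and $\beta>0$, and put $\Delta=R_{n_r}-K_{n_r}$. By Lemma~\ref{lem:late}, $R_n=K_n+\Delta$ w.h.p. We absorb the shift $\Delta$ into the last term of the perpetuity~\eqref{eq:perp}.

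Let $t\in(n_r,n]$. Given $\mathcal{F}_t$ and the event $\{T_n=t\}$, the variables $K_t$ and $\Delta$ are known, and $K_n-K_t$ has the law of $L_{n-t}$. The probabilities $\P(L_m=k)$ are non-increasing in $k\ge0$ and start from $u_m$. Hence $d_{TV}(L_m+d,L_m)\le|d|u_m$ for every integer $d$. It follows that
\begin{align*}
d_{TV}(R_n,K_n)&\le o(1)+\P(T_n\le n_r)+\P(|\Delta|>\beta\sqrt n)+\beta\sqrt n\,\E u_{n-T_n}\\
&\le o(1)+2^{-r}+\P(R_{n_r}>\beta\sqrt n)+4\beta^{-1}2^{-r/2}+2\beta ,
\end{align*}
where we used $\E K_{n_r}\le4\sqrt{n_r}$ and $\E u_{n-T_n}=n^{-1}\sum_{j<n}u_j\le2/\sqrt n$. Let $N\to\infty$, then $r\to\infty$, and then $\beta\to0$. By Lemma~\ref{lem:early}, $d_{TV}(R_n,K_n)\to0$. For $\alpha<2$ the sequence $n(N)$ was arbitrary, so the convergence is uniform in $n$. The Maxwell limit follows from Proposition~\ref{prop:ideal}.

For the ages, note that time $1$ is always an ideal record, and is a record with probability $1-2^{-N}$. On this event and that of Lemma~\ref{lem:late}, the records after $n_r$ have the same ages in the two processes. The ages of the last records in $[1,n_r]$ differ by at most $n_r$, and all the remaining ages are at most $n_r$. The two ranked sequences therefore differ by at most $2^{-r}n$ in each coordinate. Since $r$ is arbitrary, Proposition~\ref{prop:ideal} gives the limit $PD(1/2,1)$.
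\end{proof}

\section{Records and Height for Steps of Finite Variance}\label{sec:finite}

If $\E X^2=1$, a single walk gains on average $1/\sqrt2$ in height at each ladder epoch. We will show that $R_n$ is close to $\sqrt2$ times the height that $H$ gains through small increments. The error comes from the changes of leader, and the main task is to show that there are few of them.

\subsection{Two general bounds}

The first bound needs no moment assumption. It will be used to discard an initial period.

\begin{lem}\label{lem:mean}
For all $n,N\ge1$ we have $\E R_n\le4\sqrt{n(1+\log N)}$.
\end{lem}

\begin{proof}
Fix $k$, and let $I$ be the a.s.\ unique index that maximises $S^i_k$. If $k$ is a record, then it is a ladder epoch of $S^I$. The index $I$ depends on the steps of each walk only through their sum, so $X^I_1,\dots,X^I_k$ are exchangeable. For $j\le k$, the probability that $j$ is a ladder epoch of $S^I$ thus equals $\P(S^I_k>S^I_{k-l}\text{ for }1\le l\le j)$. This is at least the probability that $k$ is a ladder epoch of $S^I$. Averaging over $j$, we get
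\[
\P(k\text{ is a record})\le\frac1k\,\E\max_{i\le N}L^i_k ,
\]
where $L^i_k$ counts the ladder epochs of $S^i$. By~\eqref{eq:Ltail},
\[
\E\max_{i\le N}\frac{(L^i_k)^2}{4k}\le\int_0^\infty\min\{1,Ne^{-t}\}\,dt=1+\log N .
\]
So $k$ is a record with probability at most $2\sqrt{(1+\log N)/k}$. Now sum over $k$.
\end{proof}

\begin{lem}\label{lem:passage}
If $\E X^2=1$, then $\P(M_{k-1}\le x<S_k)\le C/k$ for all $x\in\mathbb{R}$ and $k\ge1$.
\end{lem}

\begin{proof}
Let $k\ge2$, $l=\lceil k/2\rceil$ and $D=\min_{1\le j\le l}(S_k-S_{k-j})$. The event in question implies $0<S_k-x\le D$. Condition on the last $l$ steps and apply~\eqref{eq:conc} to $S_{k-l}$. This bounds the probability by $Ck^{-1/2}(\P(D>0)+\E D^+)$. The variable $D$ has the law of $S_l-M_{l-1}$. Hence $\P(D>0)=u_l\le l^{-1/2}$, and by~\eqref{eq:Kac} we have $\E D^+=\E(M_l-M_{l-1})=\E S_l^+/l\le l^{-1/2}$.
\end{proof}

\subsection{The Gaussian front}\label{sub:front}

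In this subsection and the next we assume that $\E X^2=1$, that $\E|X|^{p_0}<\infty$ for some $p_0\in(2,3]$, and that
\begin{equation}\label{eq:standing}
n\to\infty,\qquad 2\le N\le n^{C},\qquad Nn\,\F(\sqrt n/\log^3n)\le n^{o(1)}.
\end{equation}
Fix $0<\kappa<(p_0-2)/(2p_0+2)$ and put
\[
m=\lceil n/\log^4n\rceil,\qquad y=3n^{1/2-\kappa},\qquad \Delta H_k=H_k-H_{k-1}.
\]
By Markov's inequality, $n\F(y)\le Cn^{-\kappa}$.

\begin{lem}\label{lem:front}
Assume in addition that $N\ge n^c$ for some $c>0$, and fix $b>0$.
\begin{enumerate}
\item[(a)] Uniformly in $k\in[m,n]$ and $0<w\le g_k/(4b)$, we have $\P(\max_{j\le k}S^{[w]}_j\ge bg_k)\le N^{-b^2+o(1)}$.
\item[(b)] If $b<1$, then $\P(M_k\ge bg_k\text{ for some }k\in[m,n])\le N^{-b^2+o(1)}$.
\item[(c)] If $b<1$, then w.h.p.\ $H_k\ge bg_k$ for all $k\in[m,n]$.
\item[(d)] There is $\delta_0\in(0,1/2)$ such that, w.h.p., every $k\in(m,n]$ with $\Delta H_k>y$ satisfies $\max_iX^i_k>\delta_0g_k$.
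\end{enumerate}
\end{lem}

\begin{proof}
(a) Apply~\eqref{eq:FN} with $\theta=bg_k/k$ and a small fixed $\varepsilon$. The first two terms in the exponent add up to at most $-(1-\varepsilon)b^2\log N$. We have $e^{\theta w}\le N^{1/2}$ and, for large $n$, $\varepsilon/\theta\ge\sqrt n/\log^3n$. By~\eqref{eq:standing}, the third term is at most $N^{-1/2+o(1)}$. Since $\varepsilon$ is arbitrary, (a) follows.

(b) By (a) and~\eqref{eq:standing}, uniformly in $k\in[m,n]$,
\[
\P(M_k\ge bg_k)\le N^{-b^2+o(1)}+2n\F(g_k/4)\le N^{-b^2+o(1)}.
\]
Cover $[m,n]$ by $O(\log\log n)$ intervals $[k,k']\subset[m,n]$ with $k'\le(1+\varepsilon)k$. If $M_j\ge bg_j$ for some $j\in[k,k']$, then $M_{k'}\ge bg_{k'}/\sqrt{1+\varepsilon}$. Take a union bound and let $\varepsilon\to0$.

(c) Let $\overline\Phi$ be the standard normal tail. Fix a large $z$, and put $r=\lceil2(1+1/z)b^2z^{-2}\log N\rceil$ and $l=\lfloor k/r\rfloor$. Uniformly in $k\in[m,n]$, we have $l\to\infty$ and eventually $rz\sqrt l\ge bg_k$. Splitting $S_k$ into $r$ blocks of length $l$ and a symmetric remainder, we get from the central limit theorem
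\[
\P(S_k\ge bg_k)\ge\tfrac12\P(S_l\ge z\sqrt l)^r=\tfrac12\big(\overline\Phi(z)+o(1)\big)^r .
\]
Since $\log\overline\Phi(z)\sim-z^2/2$, we can choose $z$ so that this is eventually at least $N^{-b}$. Then $\P(H_k<bg_k)\le\exp(-N^{1-b})$, and we sum over $k$.

(d) Suppose that $\Delta H_k>y$ and $S^i_k=H_k\ge(1-\delta_0)g_k$. Then $X^i_k>y$. If also $X^i_k\le\delta_0g_k$, then $S^i_{k-1}\ge(1-2\delta_0)g_{k-1}$. By (b) and independence, the mean number of pairs $(i,k)$ with $X^i_k>y$ and $S^i_{k-1}\ge(1-2\delta_0)g_{k-1}$ is at most
\[
Nn\F(y)\,N^{-(1-2\delta_0)^2+o(1)}\le Cn^{-\kappa}N^{4\delta_0+o(1)}.
\]
This tends to zero for small $\delta_0$, and (c) completes the proof.
\end{proof}

\subsection{Counting the records}

For integers $s\le t$, let
\[
A(s,t)=\sum_{s<k\le t}\Delta H_k\,1_{\{\Delta H_k\le y\}}
\]
be the height gained through small increments.

\begin{prop}\label{prop:count}
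With high probability, for all $m\le s\le t\le n$,
\[
\big|R_t-R_s-\sqrt2\,A(s,t)\big|\le n^{1/2-\kappa/2}.
\]
\end{prop}

A walk that leads $N-1$ others has an atypical past. However, its first record after time $m$ is a stopping time, and from then on it is an ordinary random walk. So few walks set records that all of them behave typically after these times.

\begin{proof}
The \emph{holder} of a record $k$ is the a.s.\ unique walk with $S^i_k=H_k$. We consider only the records in $(m,n]$. A \emph{run} is a maximal string of consecutive records with the same holder.

First, w.h.p.\ there are at most $n^{\kappa/4}$ distinct holders. This is trivial if $N\le n^{\kappa/4}$. Otherwise Lemma~\ref{lem:front} applies. By its part (c), w.h.p.\ every holder satisfies $M^i_k\ge bg_k$ for some $k\in[m,n]$. By part (b), the mean number of such walks is at most $N^{1-b^2+o(1)}$, which is less than $n^{\kappa/8}$ if $b$ is close to one.

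Next we bound the number of runs. List the holders in order of appearance, and let $\sigma_r$ be the first record in $(m,n]$ of the $r$-th holder $i_r$, with $\sigma_r=\infty$ if there is no such holder. This is a stopping time. Given $\mathcal{F}_{\sigma_r}$, on $\{\sigma_r\le n\}$, the process
\[
W^r_j=S^{i_r}_{\sigma_r+j}-S^{i_r}_{\sigma_r},\qquad j\ge0,
\]
is a copy of $S$ that is independent of the other walks. If $i_r$ starts a new run at time $k>\sigma_r$, then the preceding record has another holder, and so
\[
M^{i_r}_{k-1}\le\max_{i\ne i_r}M^i_{k-1}<S^{i_r}_k .
\]
Condition on $\mathcal{F}_{\sigma_r}$ and on the other walks. By Lemma~\ref{lem:passage}, this event has probability at most $C/(k-\sigma_r)$. The mean number of runs of $i_r$ is thus at most $C\log n$. By Markov's inequality and the first step, w.h.p.\ there are at most $n^{\kappa/3}$ runs in total.

Finally, we compare records and height within a run. Put $j_n=\lceil\sqrt n\log n\rceil$. Call a walk \emph{regular} if it has at most $j_n$ ladder epochs up to time $n$, and the successive increments $\chi_1,\chi_2,\dots$ of its maximum at its ladder epochs satisfy
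\[
\max_{j\le j_n}\big|\chi_1+\dots+\chi_j-j/\sqrt2\big|\le y/3 .
\]
By~\eqref{eq:Ltail},~\eqref{eq:ladder} and the inequalities of Doob and von Bahr--Esseen, $S$ fails to be regular with probability at most
\[
e^{-(\log n)^2/4}+Cj_ny^{-(p_0-1)}\le Cn^{-\kappa}\log n .
\]
Hence w.h.p.\ all the walks $W^r$ with $r\le n^{\kappa/4}$ and $\sigma_r\le n$ are regular.

On these events, consider $l\ge1$ consecutive records belonging to one run, with holder $i_r$. They are consecutive ladder epochs of $S^{i_r}$, because any ladder epoch of this walk between two of them would itself be a record. The increments of $H$ at the last $l-1$ of them are therefore consecutive variables $\chi_j$ of $W^r$. Each is at most $2y/3+1\le y$, and their sum is within $2y/3$ of $(l-1)/\sqrt2$. The first of the $l$ records contributes between $0$ and $y$ to $A$. So the $l$ records contribute $l/\sqrt2$ to $A$, up to an error of at most $2y$. Summing over the intersections of the runs with $(s,t]$, we bound the left-hand side in the proposition by $2\sqrt2\,y\,n^{\kappa/3}$, which is eventually less than $n^{1/2-\kappa/2}$.
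\end{proof}

\subsection{Proofs of Theorems~\ref{thm:Gumbel} and~\ref{thm:phases}}

We apply the preceding results in two settings.

\emph{Setting I} is that of Theorem~\ref{thm:Gumbel}. Here~\eqref{eq:standing} follows from Markov's inequality, and we choose $\kappa$ so small that $Nn\F(y)\to0$.

\emph{Setting II} is that of Theorem~\ref{thm:phases}, with $\lambda(n)$ bounded and $N\ge n^c$ for a fixed $c\in(0,\alpha/2-1)$. Since $\F(x)\ge x^{-\alpha-1}$ for large $x$, even the weaker bound $\lambda(n)=O(\log^2N)$ forces $N\le n^{\alpha/2}$ eventually. The last condition in~\eqref{eq:standing} then follows from Potter's bounds.

Let $G'_n$ be defined by~\eqref{eq:G} with $\sqrt2H_n$ in place of $R_n$.

\begin{lem}\label{lem:height}
In Setting I, and in Setting II when $\lambda(n)\to0$, we have $\P(G'_n\le t)\to\exp(-e^{-t})$ for all $t\in\mathbb{R}$.
\end{lem}

\begin{proof}
The event $\{G'_n\le t\}$ equals $\{H_n\le x\}$, where $x=z\sqrt n$ and
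\[
z=\sqrt{2\log N}+\frac{t-\frac12\log(\pi\log N)}{\sqrt{2\log N}} .
\]
We have $2N\overline\Phi(z)\to e^{-t}$ and $zy/\sqrt n\to0$. By~\eqref{eq:Michel} in Setting I and by~\eqref{eq:Nagaev} in Setting II, both $2N\P(S_n>x)$ and $2N\P(S_n>x+y)$ tend to $e^{-t}$.

Let $q$ be the probability that $X_k>y$ and $S_k>x$ for some $k\le n$. Outside this event, the walk overshoots $x$ by at most $y$ if it passes $x$ by time $n$. Symmetry after the first passage therefore gives
\[
2\P(S_n>x+y)-2q\le\P(M_n>x)\le2\P(S_n>x).
\]
In Setting I we have $q\le n\F(y)=o(1/N)$. In Setting II, since $x\sim g_n$, Lemma~\ref{lem:front}(b) gives for small fixed $\delta>0$
\[
q\le n\F(\delta g_n)+n\F(y)\,\P(M_n>x-\delta g_n)\le\frac{C\lambda(n)}{N}+Cn^{-\kappa}N^{-1+4\delta+o(1)}=o(1/N).
\]
Thus $N\P(M_n>x)\to e^{-t}$, and the independence of the walks finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Gumbel}]
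W.h.p.\ no step up to time $n$ exceeds $y$ in modulus, and then $A(m,n)=H_n-H_m$. Apply~\eqref{eq:FN} with $\theta=m^{-1/2}$ and $\varepsilon=1$. The last two terms in the exponent are bounded, so a union bound gives $H_m\le2\sqrt m\log N$ w.h.p. By this, Lemma~\ref{lem:mean} and the choice of $m$, both $H_m$ and $R_m$ are $o_{\P}(\sqrt{n/\log N})$. Proposition~\ref{prop:count} now shows that $G_n-G'_n\to0$ in probability, and Lemma~\ref{lem:height} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phases}]
Along a subsequence with $N\le n^c$, Theorem~\ref{thm:Gumbel} applies, and both $\lambda(n)$ and $\lambda(n/\log^2N)$ tend to zero. Since $Y_0=1$, all the assertions hold there. We may therefore assume that $N\ge n^c$.

\emph{Part (b).} We are in Setting II. Write $g=g_n$, fix $\varepsilon\in(0,1)$ and put $s=\lceil\varepsilon n\rceil$. Let $J_k$ be the maximum of zero and all the steps up to time $k$, and let $\widetilde H_k=\max\{g_k,J_k\}$. We claim that
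\begin{equation}\label{eq:tilde}
\max_{s\le k\le n}|H_k-\widetilde H_k|=o_{\P}(g).
\end{equation}
Fix $\gamma\in(0,1)$ and $\delta=\min\{\gamma,\sqrt\varepsilon/8\}$, and call a step big if its modulus exceeds $\delta g$. The mean number of big steps is bounded. Given that a specified step is big, the same walk makes another big step with probability $O(1/N)$. By Kolmogorov's inequality, its path with the big steps removed leaves $[-\delta g,\delta g]$ with probability at most $n/(\delta g)^2\to0$. So w.h.p.\ each walk with a big step has only one, and its remaining path stays in $[-\delta g,\delta g]$. Next apply Lemma~\ref{lem:front}(a) with $b=1+\gamma/2$ on a fine finite grid of times. It shows that w.h.p.\ each walk without a big step satisfies $M^i_k\le(1+\gamma)g_k$ for all $k\in[s,n]$. Together with Lemma~\ref{lem:front}(c), these facts bound the left-hand side of~\eqref{eq:tilde} by $\gamma g$ w.h.p., which proves the claim.

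Let $\mathcal{B}$ be the set of $k\in(s,n]$ with $\max_iX^i_k>\delta_0g_k$. Its size has bounded mean. By Lemma~\ref{lem:front}(d), and then by~\eqref{eq:tilde} and telescoping between the points of $\mathcal{B}$,
\[
A(s,n)=\sum_{k\in(s,n]\setminus\mathcal{B}}\Delta H_k+o_{\P}(g)=\sum_{k\in(s,n]\setminus\mathcal{B}}\big(\widetilde H_k-\widetilde H_{k-1}\big)+o_{\P}(g).
\]
For $k\notin\mathcal{B}$, all the steps at time $k$ are at most $g_{k-1}$, so the summand on the right equals $\Leb\{x\in(g_{k-1},g_k]:x>J_k\}$. Adding these Lebesgue measures for $k\in\mathcal{B}$ changes the sum by $o_{\P}(g)$. Substituting $x=vg$, we obtain
\begin{align*}
A(s,n)/g&=\Leb\{v\in[\sqrt\varepsilon,1]:J_{\lceil nv^2\rceil}<vg\}+o_{\P}(1)\\
&\Rightarrow\Leb\{v\in[\sqrt\varepsilon,1]:J(v^2)<v\}.
\end{align*}
To justify the limit, note that $Nn\F(xg)\to\ell x^{-\alpha}$ for $x>0$. Hence the points $(k/n,X^i_k/g)$ converge in law to the Poisson process defining $J$, see~\cite[Ch.~3]{Res}. In a Skorokhod representation, $J_{\lceil nt\rceil}/g\to J(t)$ at the continuity points of $J$. As $J$ takes countably many values, $J(v^2)\ne v$ for almost every $v$, and bounded convergence applies.

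Moreover, $0\le A(m,s)\le H_s\le g_s+J_s+o_{\P}(g)$, where $g_s/g\to\sqrt\varepsilon$ and $\limsup\P(J_s>xg)\le\varepsilon\ell x^{-\alpha}$. Letting $\varepsilon\to0$ gives $A(m,n)/g\Rightarrow Y_\ell$. Since $R_m=o_{\P}(g)$ by Lemma~\ref{lem:mean}, and $\sqrt2g=2\sqrt{n\log N}$, Proposition~\ref{prop:count} proves (b).

We shall need two properties of the limit. Since $\P(J(v^2)\le v)=\exp(-\ell v^{2-\alpha})$, we have
\begin{equation}\label{eq:Y}
\E Y_\ell=\int_0^1\exp(-\ell v^{2-\alpha})\,dv>0,\qquad\text{and}\qquad Y_\ell<1\text{ a.s. if }\ell>0 .
\end{equation}
For the second property, note that $\P(J(v^2)>v)\to1$ as $v\to0$, and that $J(v^2)>v$ implies the same inequality on an interval to the right of $v$.

\emph{Part (a).} Sufficiency was proved in Section~\ref{sec:coupling}. If $\lambda(n)$ has a finite limit along a subsequence, then (b) and~\eqref{eq:Y} show that $R_n/\sqrt n$ is not tight.

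\emph{Sufficiency in (c).} Put $t=n/\log^2N$ and let $\lambda(t)\to0$. As $\lambda(n)\le\lambda(t)\log^2N$, we have $N\le n^{\alpha/2}$ eventually, so $t/m\to\infty$. Potter's bounds give a constant $\rho>0$ such that
\[
\lambda(k)\le C(s/k)^{\rho}\lambda(s)\qquad\text{for } m\le s\le k .
\]
In particular, $\lambda(n)\to0$ and we are in Setting II. Fix $\varepsilon\in(0,1)$ and now put $s=\lceil\varepsilon t\rceil$, so that $\lambda(s)\to0$. Then
\[
\sum_{s<k\le n}N\F(\delta_0g_k)\le C\sum_{k>s}\frac{\lambda(k)}{k}\le C\lambda(s)\to0 .
\]
By Lemma~\ref{lem:front}(d), $A(s,n)=H_n-H_s$ w.h.p. Lemma~\ref{lem:front}(a) with $b=2$, together with $Ns\F(g_s/8)\le C\lambda(s)\to0$, shows that $H_s\le2g_s$ w.h.p. Hence Proposition~\ref{prop:count} gives, w.h.p.,
\[
|G_n-G'_n|\le\sqrt{\frac{\log N}{n}}\,\big(R_s+2\sqrt2g_s+n^{1/2-\kappa/2}\big).
\]
By Lemma~\ref{lem:mean}, the right-hand side has mean at most $8\sqrt\varepsilon+o(1)$. Thus $G_n-G'_n\to0$ in probability, and Lemma~\ref{lem:height} yields~\eqref{eq:Gumbel}.

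\emph{Necessity in (c).} Assume~\eqref{eq:Gumbel}. Then $R_n/(2\sqrt{n\log N})\to1$ in probability. By (a), (b) and~\eqref{eq:Y}, applied along subsequences, this forces $\lambda(n)\to0$. By Lemma~\ref{lem:height}, the variables $G_n$ and $G'_n$ have the same limit law.

Suppose that $\lambda(t)\ge\ell>0$ along a subsequence, where $t=n/\log^2N$. By continuity of $\lambda$, there are integers $s\in[t,n]$ with $\lambda(s)\to\ell$. Since $A(s,n)\le H_n-H_s$, Proposition~\ref{prop:count} and Lemma~\ref{lem:front}(c) give, w.h.p.,
\[
\sqrt2H_n-R_n\ge\sqrt2H_s-R_s-n^{1/2-\kappa/2}\ge\sqrt2g_sD_n,\qquad\text{where } D_n=1-\frac{R_s}{\sqrt2g_s}-o_{\P}(1).
\]
Part (b) at the horizon $s$ shows that $D_n\Rightarrow1-Y_\ell$, which is a.s.\ positive. As $\sqrt2g_s\sqrt{(\log N)/n}\ge2$, we get $G'_n-G_n\ge2D_n>0$ w.h.p. Since $G_n$ is tight, $\E[\arctan G'_n-\arctan G_n]$ has a positive lower limit. This is impossible for two sequences with the same limit law.
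\end{proof}

\appendix

\section{Classical facts about symmetric random walks}\label{app}

The theorem of Sparre Andersen~\cite[Ch.~XII]{Fel} states that
\begin{equation}\label{eq:SA}
\sum_{j\ge1}f_jz^j=1-\sqrt{1-z},\qquad u_j=\binom{2j}{j}4^{-j}\le\frac1{\sqrt{j+1}} .
\end{equation}
Differentiation gives $2jf_j=u_{j-1}$. By time reversal and symmetry, $j$ is a ladder epoch with probability $u_j$. It follows (see also~\cite{MZ}) that
\begin{equation}\label{eq:L}
1+\E L_{m-1}=\sum_{j=0}^{m-1}u_j\le2\sqrt m,\qquad \P(L_m=k)=\binom{2m-k}{m}2^{k-2m},\quad 0\le k\le m.
\end{equation}
The ratio of consecutive probabilities is $2(m-k)/(2m-k)\le1$. For $z=\cosh^{-2}\theta$ with $\theta>0$, we have $\E z^\tau=e^{-\theta}/\cosh\theta$. Hence $\P(L_m\ge j)\le z^{-m}(\E z^\tau)^j\le e^{m\theta^2-j\theta}$, and optimising over $\theta$ gives
\begin{equation}\label{eq:Ltail}
\P(L_m\ge x)\le e^{-x^2/(4m)},\qquad x\ge0.
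\end{equation}
Kac's formula, a consequence of Spitzer's identity, reads
\begin{equation}\label{eq:Kac}
\E(M_l-M_{l-1})=\E S_l^+/l .
\end{equation}
If $\E X^2=1$ and $\E|X|^p<\infty$ with $p>2$, then by~\cite[Ch.~XVIII]{Fel} and~\cite{Don},
\begin{equation}\label{eq:ladder}
\E S_\tau=1/\sqrt2,\qquad \E S_\tau^{\,p-1}<\infty .
\end{equation}
The Kolmogorov--Rogozin inequality~\cite[Ch.~2]{Pet} gives a constant $C$, depending only on the law of $X$, such that
\begin{equation}\label{eq:conc}
\P(x<S_k\le x+h)\le C(1+h)/\sqrt k,\qquad x\in\mathbb{R},\ h>0,\ k\ge1.
\end{equation}

We use the following bound of Fuk--Nagaev type (cf.~\cite{Nag}). For $x,y,\theta>0$ and $\varepsilon\in(0,1]$,
\begin{equation}\label{eq:FN}
\P\Big(\max_{j\le k}S^{[y]}_j\ge x\Big)\le\exp\Big(-\theta x+\frac{1+\varepsilon}{2}\,k\theta^2V(y)+2k\F(\varepsilon/\theta)e^{\theta y}\Big).
\end{equation}
Indeed, $\cosh v\le1+(1+\varepsilon)v^2/2$ for $|v|\le\varepsilon$. By symmetry, $\E\exp(\theta S^{[y]}_1)$ is thus at most $1+(1+\varepsilon)\theta^2V(y)/2+2\F(\varepsilon/\theta)e^{\theta y}$, and Doob's inequality gives~\eqref{eq:FN}.

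Let $\E X^2=1$ and $n,z\to\infty$. If $\E|X|^p<\infty$ and $z^2\le c\log n$ for some $c<p-2$, then by~\cite{Mic}
\begin{equation}\label{eq:Michel}
\P(S_n>z\sqrt n)\sim\overline\Phi(z).
\end{equation}
If $\F$ is regularly varying with index $-\alpha<-2$, then by~\cite[Thm~1.9]{Nag}
\begin{equation}\label{eq:Nagaev}
\P(S_n>z\sqrt n)\sim\overline\Phi(z)+n\F(z\sqrt n).
\end{equation}

Finally, let $\F$ be regularly varying with index $-\alpha$, and let $\varepsilon>0$. Potter's bounds state that $\frac12(x'/x)^{\alpha-\varepsilon}\le\F(x)/\F(x')\le2(x'/x)^{\alpha+\varepsilon}$ for all $x'\ge x$, once $x$ is large enough. If $\alpha<2$, Karamata's theorem gives $V(x)\le Cx^2\F(x)$ for large $x$. Both results are in~\cite[Ch.~1]{BGT}.

\end{document}
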